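\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bp}{\bar\psi}
\newcommand{\bQ}{\bar Q}
\newcommand{\bos}{\mathrm{b}}
\DeclareMathOperator{\res}{res}

\title[The three hierarchies of $N=2$ $W$-algebras]{Chiral reductions and the three integrable hierarchies of $N=2$ $W$-algebras}
\author{Claude}
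\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a dispersive supersymmetric Hamiltonian of any spin on the classical $N=2$ superconformal algebra has a further supersymmetric conservation law only if it belongs to one of the three super KdV hierarchies, $a=-2,1,4$. We also prove, for every $n\geq 3$, that only three members of the super Boussinesq family on the $N=2$ $W_n$-algebra have such a conservation law.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The second Poisson bracket of the KdV equation is the Virasoro algebra. Its $N=2$ extension leads to a family of supersymmetric KdV equations with one parameter $a$, and Laberge, Labelle, and Mathieu found higher conservation laws for three values, $a=-2,1,4$~\cite{LM88,LM91}.

The number three turned up again for the $N=2$ algebras $W_3$~\cite{Yun,BIKP} and $W_4$~\cite{YW}, and Yung and Warner suggested that it persists for every $W_n$. Mathieu included the question of why there are exactly three integrable $N=2$ extensions of KdV in his list of open problems~\cite[OP-6]{Mat}. We show here that there are no others, and the proof explains where the number comes from.

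The existence of the hierarchies is well understood. Lax operators for $n=2$ are given in~\cite{LM88,LM91,Pop}, and three families for general $n$ are constructed in~\cite{IK,BKS,DG97,DG99}. To our knowledge, the converse has only been tested by computations in which one fixes a small $n$, takes the Hamiltonian of lowest spin, and looks for a conservation law of a specified low spin. Such a test misses an equation whose first higher conservation law has large spin. It also misses a hierarchy that starts at a higher spin, as the Sawada--Kotera and Kaup--Kupershmidt hierarchies do for the Virasoro algebra. Classifications in all orders are available for scalar equations, by Sanders and Wang~\cite{SW}, and for a single $N=1$ superfield, by Tian and Wang~\cite{TW}. They do not cover the present case, since an $N=2$ superfield consists of two $N=1$ superfields.

Our proof starts from the Miura transformation, which makes the Poisson bracket constant and both supersymmetries linear. In these variables every supersymmetric flow restricts to a purely bosonic flow in $n-1$ fields, which we call its chiral flow. For $n=2$ it is a scalar equation, and the theorem of Sanders and Wang leaves five candidates. A second reduction rules out two of them. The remaining three are the Burgers hierarchy, which occurs in two normalizations, and the modified KdV hierarchy. For $n\geq 3$ we compute the dispersion relation of the chiral flow of the spin $2$ Hamiltonian. It depends on one parameter $c$, and unless $c$ is $0$, $1$, or $\infty$, a single explicit coefficient obstructs conservation laws of all spins at once.

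\subsection{Organization of the paper}

In Sec.~\ref{sec:W} we describe the $N=2$ $W$-algebras in terms of free fields. In Sec.~\ref{sec:conjecture} we state the conjecture precisely and recall the part of it that is known. In Sec.~\ref{sec:chiral} we define the chiral flows, compute them, and derive an identity for the dispersion relations of commuting flows. In Sec.~\ref{sec:obstructions} we find the obstructions and prove the two main results, Theorems~\ref{thm:two} and~\ref{thm:n}.

\section{\texorpdfstring{$N=2$ $W$}{N=2 W}-algebras} \label{sec:W}

Fix $n\geq 2$ and put $r=n-1$. Let $\cA$ be the supercommutative algebra of differential polynomials over $\mathbb{C}$ in even fields $u_i,p_i$ and odd fields $\psi_i,\bp_i$, $i=1,\dots,r$. We write $\partial$ or a prime for the derivative. The even fields and $\partial$ have \emph{weight} $1$, and the odd fields have weight $1/2$. The \emph{degree} of a monomial is its number of factors. Its \emph{charge} is the number of factors $\psi$ minus the number of factors $\bp$. We call $u_i,\psi_i$ \emph{chiral} and $p_i,\bp_i$ \emph{antichiral}.

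A local functional is an element $\int h$ of $\cA/\partial\cA$. An even local functional $H$ defines the flow
\begin{align} \label{eq:flow}
\partial_H u_i=\partial\frac{\delta H}{\delta p_i},\qquad
\partial_H p_i=\partial\frac{\delta H}{\delta u_i},\qquad
\partial_H \psi_i=-\frac{\delta H}{\delta \bp_i},\qquad
\partial_H \bp_i=-\frac{\delta H}{\delta \psi_i},
\end{align}
with left derivatives in the odd fields. The Poisson bracket is $\{F,H\}=\partial_HF$. The two supersymmetries are the odd derivations $Q,\bQ$ that commute with $\partial$ and whose nonzero values on the fields are
\begin{align}
Q\psi_i=u_i,\qquad Qp_i=\bp_i',\qquad \bQ\bp_i=p_i,\qquad \bQ u_i=\psi_i'.
\end{align}
They satisfy $Q^2=\bQ^2=0$ and $Q\bQ+\bQ Q=\partial$.

Let $\theta$ be an odd variable and $D=\partial_\theta+\theta\partial$. Put $U_i=\psi_i+\theta u_i$ and $V_i=\sum_{j\geq i}(\bp_j+\theta p_j)$, with $U_0=V_n=0$. The Miura transformation is
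\begin{align} \label{eq:Miura}
L=(D-\Phi_{2n-1})\cdots(D-\Phi_1),\qquad \Phi_{2i-1}=U_{i-1}+V_i,\qquad \Phi_{2i}=U_i+V_i.
\end{align}
The components of the coefficients of $L$ generate a differential subalgebra $\cW_n\subset\cA$. It is closed under the bracket and under $Q,\bQ$, and it is the classical $N=2$ $W_n$-algebra~\cite{EH,FR,IK}. For $n=2$ we drop the index $i$. The $N=2$ superconformal algebra $\cW_2$ is generated by
\begin{align} \label{eq:W2}
\cJ=u+p-\psi\bp,\qquad Q\cJ,\qquad \bQ\cJ,\qquad Q\bQ\cJ,
\end{align}
whose linear parts are $u+p$, $\bp'$, $\psi'$, and $u'$.

\begin{definition}
A \emph{Hamiltonian of spin $m\geq 2$} is a local functional of weight $m+1$ and charge zero that is annihilated by $Q$ and $\bQ$. It is a \emph{$\cW_n$-Hamiltonian} if it has a density in $\cW_n$. It is \emph{dispersive} if its part of degree two is nonzero.
\end{definition}

This includes all superspace integrals $\int Q\bQ h$ with $h$ of weight $m$ and charge zero. The condition $m\geq2$ leaves out the momentum, which commutes with everything.

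The \emph{bosonic limit} $H^{\bos}$ is obtained by setting $\psi_i=\bp_i=0$. It is compatible with the bracket of even functionals. In this limit $\Phi_j=\theta b_j$, where
\begin{align}
b_{2i-1}=u_{i-1}+P_i,\qquad b_{2i}=u_i+P_i,\qquad P_i\coloneqq p_i+\cdots+p_r,\qquad u_0=P_n=0.
\end{align}
Since $(D-\theta b)(f+\theta g)=g+\theta(\partial-b)f$, we get $L(f+\theta g)=Ag+\theta Bf$ with
\begin{align}
A&=(\partial-b_{2r})\cdots(\partial-b_4)(\partial-b_2)=\partial^r+A_1\partial^{r-1}+\cdots+A_r,\\
B&=(\partial-b_{2r+1})\cdots(\partial-b_3)(\partial-b_1)=\partial^n+B_1\partial^{n-1}+\cdots+B_n.
\end{align}
So the bosonic limit of $\cW_n$ is generated by the $A_j$ and $B_j$. We put $A_j=0$ for $j>r$. Expanding the products gives
\begin{align} \label{eq:JT}
J\coloneqq -A_1=-B_1=\sum_{i=1}^r(u_i+ip_i),\qquad T\coloneqq B_2-A_2=\sum_{i=1}^r(u_ip_i-ip_i').
\end{align}
On the locus $p=0$ we have $B=A\circ\partial$, that is, $B_j=A_j$ for all $j$.

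\section{Conjecture on the three hierarchies} \label{sec:conjecture}

We call a $\cW_n$-Hamiltonian \emph{integrable} if it commutes with at least one $\cW_n$-Hamiltonian that is not a multiple of it. No bound is placed on the spin of the second Hamiltonian.

For $n=2$ the super KdV family is generated by
\begin{align} \label{eq:H3}
H^{(a)}_3=\int Q\bQ\Big(\cJ\,Q\bQ\cJ+\frac a{12}\cJ^3\Big),\qquad \big(H_3^{(a)}\big)^{\bos}=\int T\Big(T+J'+\frac a4J^2\Big).
\end{align}
After a rescaling its flow is the equation of~\cite{LM88},
\begin{align} \label{eq:SKdV}
\Phi_t=-\Phi'''+3(\Phi D_1D_2\Phi)'+\frac{a-1}{2}(D_1D_2\Phi^2)'+3a\Phi^2\Phi'.
\end{align}

For $n\geq3$ the $\cW_n$-Hamiltonians of spin $2$ form a pencil. Their bosonic limits are combinations of the integrals of $B_3$, $A_3$, $JB_2$, $JA_2$, and $J^3$. They vanish at $p=0$ by Lemma~\ref{lem:chiral} below, so they are combinations of $\int(B_3-A_3)$ and $\int JT$. The member with bosonic limit $\int JT$ lies in the $N=2$ superconformal subalgebra and belongs to the case $n=2$. The other members form the super Boussinesq family $H_\beta$, $\beta\in\mathbb{C}$, which we normalize by
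\begin{align} \label{eq:Hbeta}
H_\beta^{\bos}=\int\big(B_3-A_3+(1+\beta)JT\big).
\end{align}

The following is our precise formulation of the count expected in~\cite{LM91,YW,BKS,Mat}.

\begin{conjecture} \label{conj}
(1) Every integrable dispersive $\cW_2$-Hamiltonian is proportional to a member of the hierarchy of $H_3^{(a)}$ for some $a\in\{-2,1,4\}$.

(2) For every $n\geq3$ there are exactly three values of $\beta$ for which $H_\beta$ is integrable.
\end{conjecture}

We prove both parts in Sec.~\ref{sec:obstructions}. The existence of the hierarchies is known, and we quote it in the following form.

\begin{proposition} \label{prop:known}
(1) \cite{LM88,LM91,OP,Pop,KS} Let $a=4$ and $m\geq2$, or let $a\in\{-2,1\}$ and $m\geq3$ be odd. Then there is a nonzero $\cW_2$-Hamiltonian $H_m^{(a)}$ of spin $m$, given by~\eqref{eq:H3} for $m=3$. For fixed $a$ these Hamiltonians commute with each other.

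(2) \cite{IK,BKS,DG97,DG99} For every $n\geq3$, three of the Hamiltonians $H_\beta$ belong to infinite commuting families of $\cW_n$-Hamiltonians.
\end{proposition}

\begin{remark}
The three values will turn out to be $\beta=0,-2/r,-2/n$. For them $H_\beta^{\bos}$ is proportional to
\begin{align}
\int\res(BA^{-1})^2,\qquad \int\res\big((B\partial^{-1})^{2/r}-A^{2/r}\big),\qquad \int\res\big(B^{2/n}-(A\partial)^{2/n}\big),
\end{align}
respectively. Note that part (1) of the conjecture concerns all spins, while part (2) concerns the hierarchies that contain some $H_\beta$. We make no claim about hierarchies on $\cW_n$, $n\geq3$, with no member of this form.
\end{remark}

\section{Chiral flows} \label{sec:chiral}

\subsection{Symbols}

We use the symbolic representation of Gelfand and Dikii, see~\cite{SW,MNW}. To a functional $\int y_1^{(j_1)}\cdots y_d^{(j_d)}$, where each $y_i$ is one of the fields, it assigns the polynomial $k_1^{j_1}\cdots k_d^{j_d}$ on the hyperplane $k_1+\cdots+k_d=0$. This polynomial is symmetrized over equal even fields and antisymmetrized over equal odd fields. A functional vanishes if and only if all its symbols do. The symbol of a differential polynomial is defined in the same way, without restriction to the hyperplane.

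\begin{lemma} \label{lem:nonresonance}
Consider a flow $y_t=\Lambda y^{(m)}+(\text{terms of degree}\geq2)$ with $m\geq2$ and $\Lambda$ an invertible constant matrix. A conserved functional with no terms of degree $\leq2$ is zero, even if it is an infinite series in the degree. For a scalar flow, a symmetry with no terms of degree $\leq1$ is zero.
\end{lemma}

\begin{proof}
The part of lowest degree $d\geq3$ is conserved by the linear flow. In a basis in which $\Lambda$ is triangular, this flow acts on symbols by a triangular matrix. The diagonal entries have the form $\sum_j\ell_jk_j^m$, where the $\ell_j\neq0$ are eigenvalues of $\Lambda$. Such an entry is nonzero on the hyperplane, because the tangential operator $(\partial_{k_1}-\partial_{k_3})(\partial_{k_2}-\partial_{k_3})$ sends it to $m(m-1)\ell_3k_3^{m-2}$. For symmetries the same argument applies with the multiplier $(\sum k_j)^m-\sum k_j^m$.
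\end{proof}

\subsection{The reduction}

\begin{lemma} \label{lem:chiral}
Let $H$ be a Hamiltonian of spin $m$. There are differential polynomials $f_i$ in $u_1,\dots,u_r$, of weight $m$, such that
\begin{align} \label{eq:chiral}
H=\int\sum_i\big(p_if_i-\bp_i\,\bQ f_i\big)+(\text{terms with at least two antichiral factors}).
\end{align}
The same holds with the roles of chiral and antichiral fields exchanged.
\end{lemma}

\begin{proof}
The derivation $\bQ$ preserves the number of antichiral factors. Since $H$ has charge zero, its part without such factors is a functional $I$ of the $u_i$ alone. From $\bQ I=\int\sum_i\psi_i'\,\delta I/\delta u_i=0$ we see that the $\delta I/\delta u_i$ are constant. They have positive weight, so $I=0$.

The part with one antichiral factor can be written as $\int\sum_i(p_if_i+\bp_ig_i)$, with $f_i$ and $g_i$ chiral and $f_i$ of charge zero. The coefficient of $p_i$ in its image under $\bQ$ is $\bQ f_i+g_i$, which must vanish.
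\end{proof}

We call $K_H=(\partial f_1,\dots,\partial f_r)$ the \emph{chiral flow} of $H$. It is the restriction of~\eqref{eq:flow} to $p=\psi=\bp=0$. Its linear part is $\Lambda_Hu^{(m)}$ for a constant matrix $\Lambda_H$.

\begin{corollary} \label{cor:chiral}
Let $H$ and $F$ be commuting Hamiltonians. Then $K_H$ and $K_F$ commute. If $\Lambda_H$ is invertible and $\Lambda_F=0$, then $F=0$.
\end{corollary}

\begin{proof}
The part of $\{F^{\bos},H^{\bos}\}$ linear in $p$ is $\int\sum_ip_i(\partial_{K_H}f_i^F-\partial_{K_F}f_i^H)$, which proves the first claim. By Lemma~\ref{lem:chiral}, a Hamiltonian has no linear part, and its quadratic part is $\int(p\cdot\Lambda_Hu^{(m-1)}-\bp\cdot\Lambda_H\psi^{(m)})$. So the linear part of $\partial_H$ is $\Lambda_H\partial^m$ on the chiral fields and $(-1)^{m-1}\Lambda_H^t\partial^m$ on the antichiral ones. The second claim follows from Lemma~\ref{lem:nonresonance}.
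\end{proof}

\subsection{Formulas for the chiral flows}

We call a homogeneous scalar flow \emph{admissible of order $m$} if it has the form
\begin{align} \label{eq:admissible}
u_t=\partial(\partial+u)g,\qquad g=u^{(m-2)}+(\text{terms of degree}\geq2),
\end{align}
where $g$ is a differential polynomial and $u$ has weight $1$.

\begin{lemma} \label{lem:admissible}
The chiral flow of a $\cW_2$-Hamiltonian $H$ with $\Lambda_H=1$ is admissible.
\end{lemma}

\begin{proof}
The bosonic limit is a functional of $J=u+p$ and $T=up-p'$ that vanishes at $p=0$. Hence $H^{\bos}=\int g(J)\,T$ up to terms at least quadratic in $T$, for some differential polynomial $g$. This gives $f=ug+g'$.
\end{proof}

In particular, the chiral flow of $H_3^{(a)}$ is
\begin{align} \label{eq:Sa}
S_a\coloneqq\partial\Big(u''+\frac{a+2}{2}uu'+\frac a4u^3\Big).
\end{align}
Up to the sign of $t$, this is also the lowest component of~\eqref{eq:SKdV} when the fermions vanish, $D_1D_2\Phi=\sqrt{-1}\,\Phi'$, and $\Phi=\sqrt{-1}\,u/2$.

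\begin{lemma} \label{lem:Kbeta}
For $n\geq3$ the chiral flow of $H_\beta$ is
\begin{align} \label{eq:Kbeta}
\partial_tu_i=\partial\Big(u_i^2+u_i'+2\sum_{j<i}u_j'+\beta(Ju_i+iJ')\Big),\qquad J=u_1+\cdots+u_r.
\end{align}
\end{lemma}

\begin{proof}
For an operator $M=(\partial-y_N)\cdots(\partial-y_1)=\partial^N+M_1\partial^{N-1}+\cdots$ we have
\begin{align}
I(M)\coloneqq\int\Big(M_3-M_1M_2+\frac13M_1^3\Big)=-\int\Big(\frac13\sum_iy_i^3+\sum_{i<j}y_i'y_j\Big).
\end{align}
Indeed, left multiplication by $\partial-y$ replaces $M_j$ with $M_j+M_{j-1}'-yM_{j-1}$, and this adds $\int(yM_1'-y^3/3)$ to $I(M)$.

Now $H_\beta^{\bos}=I(B)-I(A)+\beta\int JT$. For $0\leq i\leq r$ put $e_i=u_i^2+\sum_{j<i}u_j'-\sum_{j>i}u_j'$, so that $e_0=-J'$. The part of $I(B)-I(A)$ linear in $p$ is $\int\sum_iP_i(e_i-e_{i-1})=\int\sum_ip_i(e_i-e_0)$. The contribution of $\int JT$ is read off from~\eqref{eq:JT}.
\end{proof}

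\subsection{Dispersion relations of commuting flows}

Let $K=\partial f$ be a polynomial flow in $u_1,\dots,u_r$. Linearize it at a constant $u$ and replace $\partial$ with $k$. The result is a matrix $M_K(u,k)=kN_K(u,k)$ with polynomial entries. Put $V_K(u)=N_K(u,0)$.

\begin{lemma} \label{lem:dispersion}
Let $K$ and $S$ be commuting flows of this form. Then $M_K$ and $M_S$ commute. Suppose that $N_K$ has distinct eigenvalues near a given point $(u,k)$, and let $\omega$ and $\eta$ be the eigenvalues of $M_K$ and $M_S$ on a common eigenvector. Then
\begin{align} \label{eq:dispersion}
d\omega\circ(V_S-\partial_k\eta)=d\eta\circ(V_K-\partial_k\omega),
\end{align}
where $d$ is the differential in $u$.
\end{lemma}

Eq.~\eqref{eq:dispersion} expresses the compatibility of the two conservation laws for the wave number of a short wave on a slowly varying background, cf.~\cite{Kam}. Its leading term at $k=0$ is Tsarev's condition for commuting hydrodynamic flows~\cite{Tsa}.

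\begin{proof}
Write $K_*$ and $S_*$ for the linearizations. Linearizing $K_*S=S_*K$ gives
\begin{align}
\partial_S(K_*)-\partial_K(S_*)+[K_*,S_*]=0.
\end{align}
Sort the terms in the symbol of this identity by the number of derivatives that fall on $u$. The terms with none give $[M_K,M_S]=0$. The terms with one give
\begin{align}
dM_K(V_Su')-dM_S(V_Ku')+\partial_kM_K\,dM_S(u')-\partial_kM_S\,dM_K(u')+[M_K,Y]+[Z,M_S]=0
\end{align}
for some matrices $Y$ and $Z$.

Take a diagonal entry in a common eigenbasis $E(u,k)$. The commutators do not contribute. For any derivative $\nabla$ and $i\neq j$, the $(i,j)$ entry of $\nabla M_K$ in this basis is $(\omega_j-\omega_i)(E^{-1}\nabla E)_{ij}$, and similarly for $M_S$. Hence the off-diagonal entries contribute equally to the third and fourth terms and cancel. What remains is~\eqref{eq:dispersion}.
\end{proof}

\section{Obstructions to integrability} \label{sec:obstructions}

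In this section we prove the following two theorems. Together with Prop.~\ref{prop:known} they give Conjecture~\ref{conj}.

\begin{theorem} \label{thm:two}
Let $H$ be a dispersive $\cW_2$-Hamiltonian of spin $m$. Let $F$ be a $\cW_2$-Hamiltonian of spin $l$ that commutes with $H$ and is not a multiple of it. Then there is $a\in\{-2,1,4\}$ such that $H$ and $F$ are proportional to $H_m^{(a)}$ and $H_l^{(a)}$. If $m$ or $l$ is even, then $a=4$.
\end{theorem}

\begin{theorem} \label{thm:n}
Let $n\geq3$ and $\beta\notin\{0,-2/(n-1),-2/n\}$. Then every Hamiltonian that commutes with $H_\beta$ is a multiple of $H_\beta$. This holds even if its density is not required to lie in $\cW_n$.
\end{theorem}

\begin{example}
The mechanism for $n=2$ can already be seen in spin $3$. The flow~\eqref{eq:Sa} is the modified KdV equation when $a=-2$. It is the third Burgers flow $\partial(u''+3\gamma uu'+\gamma^2u^3)$ when $(a+2)^2=9a$, that is, when $a=1$ or $a=4$. For other values of $a$ it has no higher symmetry, by Lemma~\ref{lem:five} below. So $H_3^{(a)}$ is not integrable, by Cor.~\ref{cor:chiral}.
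\end{example}

Secs.~\ref{sec:scalar}--\ref{sec:Kup} deal with $n=2$, and Sec.~\ref{sec:curvature} deals with $n\geq3$.

\subsection{Integrable admissible flows} \label{sec:scalar}

We need the weight one case of the classification of Sanders and Wang. In this subsection all flows are scalar, polynomial, and homogeneous with $u$ of weight $1$. A flow of order $m\geq2$ has linear part $u^{(m)}$.

\begin{theorem}[\cite{SW}; see also {\cite[Thm.~9]{MNW}}] \label{thm:SW}
Suppose that a nonlinear flow commutes with a flow of a different order. Then, after a rescaling of $u$, it commutes with one of the following:
\begin{align*}
&u''+2uu' &&\text{(Burgers)},\\
&\partial(u''+u^3) &&\text{(modified KdV)},\\
&\partial\big(u^{(4)}+5u'u''-5u^2u''-5uu'^2+u^5\big) &&\text{(Kupershmidt)},\\
&u'''+u'^2 &&\text{(potential KdV)},\\
&u^{(5)}+10u'u'''+\tfrac{20}3u'^3 &&\text{(potential Sawada--Kotera)},\\
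&u^{(5)}+10u'u'''+\tfrac{15}2u''^2+\tfrac{20}3u'^3 &&\text{(potential Kaup--Kupershmidt)}.
\end{align*}
\end{theorem}

We attach invariants to a flow $K$ of order $m$. Let $\hat K(k_1,k_2)$ be the symbol of its quadratic part, normalized so that $u^2$ has symbol $2$. Put
\begin{align}
\rho_K=\frac{\hat K}{G_m},\qquad G_m\coloneqq(k_1+k_2)^m-k_1^m-k_2^m.
\end{align}
The quadratic part of the equation $[K,S]=0$ says that $\rho_K=\rho_S$. If $K$ is a total derivative, we also write
\begin{align}
M_K=k^m+m\tau_1uk^{m-1}+m\tau_2u^2k^{m-2}+O(u^3).
\end{align}
Eq.~\eqref{eq:dispersion} at $u=0$ shows that commuting flows have the same $\tau_1$. If $\tau_1=0$, its terms linear in $u$ show that they have the same $\tau_2$.

Let $R_\gamma=\partial\big(u^{(4)}+5\gamma u'u''-5\gamma^2(u^2u''+uu'^2)+\gamma^4u^5\big)$ be the rescaled Kupershmidt flow. We have
\begin{align} \label{eq:rho}
\rho_{S_a}=\frac{a+2}{6}\cdot\frac{k_1+k_2}{k_1k_2},\qquad \rho_{R_\gamma}=\gamma\,\frac{k_1+k_2}{k_1^2+k_1k_2+k_2^2},
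\end{align}
and the following values, where we list $\tau_2$ only when $\tau_1=0$:
\begin{align} \label{eq:table}
\begin{array}{c|ccccc}
 & S_4 & S_1 & S_{-2} & R_1 & R_{-1/2}\\ \hline
\tau_1 & 1 & 1/2 & 0 & 0 & 0\\
\tau_2 & & & -1/2 & -1 & -1/4
\end{array}
\end{align}

\begin{lemma} \label{lem:five}
Let $K$ be an admissible flow of order $m$ that commutes with a flow of a different order. Then $K$ commutes with exactly one of the five flows in~\eqref{eq:table}, which we call its type. The type and the order determine $K$. If $m$ is even, the type is $S_4$.
\end{lemma}

\begin{proof}
Put $u=\phi'$. A flow $u_t=\partial s$ lifts to $\phi_t=s$, and commuting flows lift to commuting flows. Regard $\int e^\phi$ as a series in the degree. It is conserved by $K$, because $e^\phi(\partial+u)g=\partial(e^\phi g)$. In particular $K$ is nonlinear, since the cubic term of $\int e^\phi\phi^{(m)}$ is nonzero. So Thm.~\ref{thm:SW} applies.

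The symbol $\hat K$ is divisible by $k_1+k_2$, and $G_m$ has at most a simple zero along $k_1+k_2=0$. So $\rho_K$ has no pole there. For each of the three potential equations $\rho$ does have such a pole, and they are excluded. A symmetry of the Burgers equation belongs to the Burgers hierarchy, by Lemma~\ref{lem:nonresonance}. Thus $K$ commutes with a flow $S=\partial s$ of odd order, which is one of
\begin{align}
\partial(u''+3\gamma uu'+\gamma^2u^3),\qquad \partial(u''+\gamma u^3),\qquad R_\gamma.
\end{align}

The series $\int e^\phi s=\partial_S\int e^\phi$ is conserved by $K$. Its linear part vanishes. Its quadratic part vanishes too, because it contains an odd number of derivatives. By Lemma~\ref{lem:nonresonance}, $\int e^\phi s=0$. Integration by parts gives the cubic terms of this series in the three cases:
\begin{align}
\frac12(\gamma-1)(2\gamma-1)\int u^3,\qquad \frac12(2\gamma+1)\int u^3,\qquad \frac52(\gamma-1)(2\gamma+1)\int uu'^2.
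\end{align}
Their vanishing leaves the five flows in~\eqref{eq:table}, and the invariants $\tau_1,\tau_2$ distinguish these. The type and the order determine $K$ by Lemma~\ref{lem:nonresonance}.

Finally, \eqref{eq:admissible} gives $\hat K=(k_1+k_2)\big((k_1+k_2)\hat g+k_1^{m-2}+k_2^{m-2}\big)$. For even $m$ it follows that $\rho_K/(k_1+k_2)=-k_1^{-2}$ at $k_2=-k_1$. By~\eqref{eq:rho}, only $S_4$ has this property.
\end{proof}

\subsection{Recovering a Hamiltonian from its chiral flow} \label{sec:unique}

By a \emph{commuting pair} we mean two commuting $\cW_2$-Hamiltonians $(H,F)$ of different spins $m,l$ with $\Lambda_H=\Lambda_F=1$. By Cor.~\ref{cor:chiral} and Lemmata~\ref{lem:admissible} and~\ref{lem:five}, each of $K_H$ and $K_F$ has a type. The two types agree, since the invariants do.

The involution
\begin{align}
\iota\colon(u,p,\psi,\bp)\mapsto(-p,-u,-\bp,-\psi)
\end{align}
preserves the bracket, exchanges $Q$ and $\bQ$, and sends $\cJ$ to $-\cJ$. For $H$ of spin $m$ put $\bar H=(-1)^{m-1}\iota H$. If $(H,F)$ is a commuting pair, then so is $(\bar H,\bar F)$.

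\begin{lemma} \label{lem:conjugate}
For a commuting pair we have $K_{\bar H}=K_H$ and $K_{\bar F}=K_F$.
\end{lemma}

\begin{proof}
The flow of $H^{\bos}$ descends to the fields $J=u+p$ and $T=up-p'$. At a constant point the linearization of this map has determinant $u-p-k$, which is generically nonzero. The constant points $(u,p)=(s,0)$ and $(0,s)$ have the same image. So the linearized flows at these two points have the same eigenvalues.

At $(s,0)$ the linearized flow is triangular by~\eqref{eq:chiral}, with eigenvalues $M_{K_H}(s,k)$ and $-M_{K_H}(s,-k)$. Using $\iota$ and homogeneity, we see that the eigenvalues at $(0,s)$ are $M_{K_{\bar H}}(s,k)$ and $-M_{K_{\bar H}}(s,-k)$. Hence $K_H$ and $K_{\bar H}$ have the same $\tau_2$, and the same $\tau_1$ up to sign. By~\eqref{eq:table} they have the same type, so they coincide. The same argument applies to $F$.
\end{proof}

The next two lemmata prepare the uniqueness statement.

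\begin{lemma} \label{lem:shift}
Let a nonzero functional of weight at least $3$ have a density in $\cW_2$. Then its part of lowest degree is invariant under constant shifts of $\psi$ and of $\bp$, and under $(u,p)\mapsto(u+\epsilon,p-\epsilon)$.
\end{lemma}

\begin{proof}
The invariants of these shifts form the differential algebra $\cW^0$ generated by $u+p$, $u'$, $\psi'$, $\bp'$. These are the linear parts of the generators~\eqref{eq:W2}, and they are differentially independent. So the lowest term of an element of $\cW_2$ lies in $\cW^0$, and every element of $\cW^0$ of a fixed degree is such a lowest term.

Choose a density in $\cW_2$, of the given weight, whose lowest term $h_0$ has maximal degree. Suppose that $h_0=\partial g$. The derivatives of $g$ along the shifts are then constants of positive weight, hence zero. So $g\in\cW^0$, and subtracting the derivative of a lift of $g$ contradicts maximality. Thus $\int h_0$ is nonzero, and it is the part of lowest degree.
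\end{proof}

For signs $\varepsilon_1,\dots,\varepsilon_d$ consider the polynomial $\Omega_m=\sum_j\varepsilon_j^{m-1}k_j^m$ on the hyperplane $k_1+\cdots+k_d=0$. The following lemma is a variant of results of Beukers that are used in~\cite{SW}.

\begin{lemma} \label{lem:gcd}
Let $m\neq l$ be at least $2$. If $d\geq5$, then $\Omega_m$ and $\Omega_l$ are coprime. If $d=4$ and the signs are $(+,+,-,-)$, then their greatest common divisor divides $\Delta\coloneqq(k_1+k_2)(k_1+k_3)(k_1+k_4)$.
\end{lemma}

\begin{proof}
At a singular point of $\Omega_m=0$ all the numbers $(\varepsilon_jk_j)^{m-1}$ are equal. So there are finitely many such points in $\mathbb{P}^{d-2}$. For $d\geq5$ this forces $\Omega_m$ to be irreducible, and the first claim follows.

Let $d=4$. Each factor of $\Delta$ divides $\Omega_m$ at most once. Off the line $k_1+k_2=0$ put $k_{1,2}=1\pm s$ and $-k_{3,4}=1\pm t$. Then
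\begin{align}
\Omega_m=2\big(\varphi_m(s^2)-\varphi_m(t^2)\big),\qquad \varphi_m(X)=\sum_j\binom m{2j}X^j.
\end{align}
The polynomial $\varphi_m$ has degree $d_m=\lfloor m/2\rfloor$. Its two leading terms are those of a multiple of $(X+\kappa_m)^{d_m}$, where $\kappa_m=m-1$ for even $m$ and $\kappa_m=(m-2)/3$ for odd $m$. The branches of $\varphi_m(Y)=\varphi_m(X)$ at $X=\infty$ are therefore
\begin{align}
Y=\zeta X+(\zeta-1)\kappa_m+o(1),
\end{align}
one for each $\zeta$ with $\zeta^{d_m}=1$.

A common component of $\Omega_m=0$ and $\Omega_l=0$ gives a common branch. If $\zeta\neq1$, then $\kappa_m=\kappa_l$. Up to exchanging $m$ and $l$, this means that $m$ is even and $l=3m-1$. But then $d_l=3d_m-1$ is coprime to $d_m$, which forces $\zeta=1$. So the branch is $Y=X$, and the component is one of the lines $k_1+k_3=0$ and $k_1+k_4=0$.
\end{proof}

\begin{proposition} \label{prop:unique}
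Two commuting pairs with the same spins and the same type coincide.
\end{proposition}

\begin{proof}
Let $\delta H$ and $\delta F$ be the differences. By Lemmata~\ref{lem:chiral}, \ref{lem:five}, and~\ref{lem:conjugate}, each of their terms has at least two chiral and at least two antichiral factors. Suppose that they are not both zero, and let $d\geq4$ be the lowest degree that occurs in either of them.

Fix a list of $d$ fields, $e$ of them odd. Put $\varepsilon_j=1$ for the chiral fields and $\varepsilon_j=-1$ for the antichiral ones. Let $\hat h$ and $\hat f$ be the corresponding symbols of $\delta H$ and $\delta F$. Subtract the two commutation relations and take the part of degree $d$. This gives
\begin{align}
\Omega_l\,\hat h=\Omega_m\,\hat f.
\end{align}
The polynomial $\hat h$ is homogeneous of degree $m+1-d+e/2<m$. If $d\geq5$, it is divisible by $\Omega_m$ by Lemma~\ref{lem:gcd}. So $\hat h=\hat f=0$.

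If $d=4$, Lemma~\ref{lem:gcd} gives $\hat h=\Omega_mZ/\Delta$ with a polynomial $Z$ of degree $e/2\leq2$. All quartic terms of $\delta H$ have exactly two chiral factors. So the invariance in Lemma~\ref{lem:shift} holds for the shifts of $u$ and of $p$ separately, as well as for those of $\psi$ and $\bp$. This means that $\hat h$ is divisible by $k_1k_2k_3k_4$. No $k_j$ divides $\Omega_m$, so $Z=0$, and again $\hat h=\hat f=0$. This contradicts the choice of $d$.
\end{proof}

\subsection{Excluding the Kupershmidt types} \label{sec:Kup}

\begin{lemma} \label{lem:Kup}
There is no commuting pair of type $R_1$ or $R_{-1/2}$.
\end{lemma}

\begin{proof}
Let $(H,F)$ have type $R_\gamma$. Both spins are odd by Lemma~\ref{lem:five}. By Lemma~\ref{lem:conjugate} and Prop.~\ref{prop:unique}, we have $\iota H=H$ and $\iota F=F$. So the two bosonic flows restrict to commuting flows on the fixed locus $p=-u$. With $I(u)=H^{\bos}(u,-u)$, the first of them is
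\begin{align} \label{eq:second}
u_t=-\frac12\,\partial\frac{\delta I}{\delta u}=u^{(m)}+\cdots.
\end{align}
On this locus $J=0$, so $I$ is a functional of $T=u'-u^2$ alone. Hence $\delta I/\delta u=-(\partial+2u)\,\delta I/\delta T$. In the variable $w=2u$ the flow~\eqref{eq:second} is therefore admissible, and it has one of the five types.

We now compute its invariant $\rho$. Let $K_H=\partial f$, and let $f_2$ be the quadratic part of $f$. By~\eqref{eq:rho}, the symbol of $f_2$ is $\gamma G_m/(k_1^2+k_1k_2+k_2^2)$. Since $m$ is odd, this is symmetric in $k_1$, $k_2$, and $k_3=-k_1-k_2$. Consequently the variational derivative of $\int uf_2$ is $3f_2$.

The cubic part of $H^{\bos}$ is $\int pf_2$ plus its image under $\iota$. So the cubic part of $I$ is $-2\int uf_2$, and the quadratic part of~\eqref{eq:second} is $3\,\partial f_2$. In the variable $w$ we obtain
\begin{align}
\rho=\frac{3\gamma}{2}\cdot\frac{k_1+k_2}{k_1^2+k_1k_2+k_2^2}.
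\end{align}
By~\eqref{eq:rho} this requires $3\gamma/2\in\{1,-1/2\}$, which fails for $\gamma=1$ and for $\gamma=-1/2$.
\end{proof}

\subsection{The obstruction for \texorpdfstring{$n\geq3$}{n>=3}} \label{sec:curvature}

Let $K$ be the flow~\eqref{eq:Kbeta} with $\beta\neq0$, and put
\begin{align}
c\coloneqq n+\frac2\beta,\qquad \Pi(z)\coloneqq\prod_{i=1}^r(z-u_i).
\end{align}
Then $c\neq n$. The hypothesis of Thm.~\ref{thm:n} says that also $c\neq0,1$, and we assume this from now on.

\subsubsection{The dispersion relation}

\begin{lemma} \label{lem:spectral}
The eigenvalues of $N_K(u,k)$ are the numbers $2z+k+\beta J$, where $z$ runs over the $r$ roots of
\begin{align} \label{eq:spectral}
\frac{(z+k)\Pi(z+k)-(z+ck)\Pi(z)}{k}=0.
\end{align}
The matrix $\Lambda_{H_\beta}=N_K(0,1)$ is invertible.
\end{lemma}

\begin{proof}
The left side of~\eqref{eq:spectral} has degree $r$ in $z$, with leading coefficient $n-c$. For $k=0$ and $\Pi=z^r-1$ it equals $(n-c)z^r-(1-c)$. So for generic $(u,k)$ its roots are distinct and are not roots of $\Pi$. By continuity it suffices to find an eigenvector for each such root.

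Describe a vector by its partial sums $s_0=0,s_1,\dots,s_r$. By~\eqref{eq:Kbeta}, the eigenvalue equation reads
\begin{align}
(z-u_i)s_i=(z+k-u_i)s_{i-1}+\frac\beta2(u_i+ik)s_r.
\end{align}
Normalize $s_r=1$ and put $t_i=2ks_i/\beta+z+(i+1)k$. The equation becomes
\begin{align}
(z-u_i)t_i=(z+k-u_i)t_{i-1},\qquad t_0=z+k,\qquad t_r=z+ck.
\end{align}
It is solvable precisely when~\eqref{eq:spectral} holds.

At $u=0$ and $k=1$, a zero eigenvalue corresponds to $z=-1/2$. Then~\eqref{eq:spectral} gives $2c-1=(-1)^r$, which is excluded.
\end{proof}

Consider the function
\begin{align}
\lambda(z)=(1-c)\log z+\log\Pi(z),\qquad \lambda'(z)=(n-c)\frac{\prod_{j=1}^r(z-q_j)}{z\,\Pi(z)}.
\end{align}
In the rest of this subsection, primes denote derivatives in $z$. We work locally near a point $u$ at which the numbers $0$, $u_i$, and $q_j$ are all distinct. The $q_j$ are the roots of~\eqref{eq:spectral} at $k=0$, so $V_K$ has the distinct eigenvalues $v_j\coloneqq2q_j+\beta J$.

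For small $k$, Eq.~\eqref{eq:spectral} reads
\begin{align}
\lambda(z+k)-\lambda(z)=\log\Big(1+\frac{ck}z\Big)-c\log\Big(1+\frac kz\Big)=\frac{c(1-c)}{2z^2}k^2+O(k^3).
\end{align}
Expanding the left side at the midpoint $z+k/2$, we find the eigenvalues of $M_K$:
\begin{align} \label{eq:omega}
\omega_l=v_lk+\nu_lk^2+O(k^3),\qquad \nu_l=\frac{c(1-c)}{q_l^2\,\lambda''(q_l)}\neq0.
\end{align}

\subsubsection{Riemann invariants}

The critical values $\lambda(q_j)$ are local coordinates, since their Jacobian is the Cauchy matrix $(u_i-q_j)^{-1}$. Let $\partial_j$ be the coordinate vector fields. As in~\cite{GT}, they satisfy a Loewner equation:
\begin{align} \label{eq:Loewner}
\partial_j\lambda=-\xi_j\lambda',\qquad \xi_j(z)\coloneqq-\frac{\alpha_jz}{z-q_j},\qquad \alpha_j\coloneqq\frac1{q_j\lambda''(q_j)}.
\end{align}
Indeed, each side is a polynomial of degree less than $r$ divided by $\Pi$, and each takes the value $\delta_{jl}$ at $q_l$. The residues at $u_i$ and at infinity give
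\begin{align}
\partial_ju_i=\xi_j(u_i),\qquad \beta\,\partial_jJ=2\alpha_j.
\end{align}
Hence $\partial_j(u_i^2+\beta Ju_i)=v_j\,\partial_ju_i$. So $\partial_j$ is an eigenvector of $V_K$ with eigenvalue $v_j$.

Put
\begin{align} \label{eq:sigma}
\sigma_l\coloneqq\frac{\lambda'''(q_l)}{\lambda''(q_l)}=\sum_{i\neq l}\frac2{q_l-q_i}-\frac{2c}{q_l},
\end{align}
where we used $\Pi'(q_l)/\Pi(q_l)=(c-1)/q_l$. Differentiate~\eqref{eq:Loewner} up to three times in $z$ and evaluate at $q_l$. For $j\neq l$ this gives
\begin{align} \label{eq:derivatives}
\partial_jq_l=\xi_j(q_l),\qquad \partial_j\sigma_l=-\xi_j'(q_l)\sigma_l-3\xi_j''(q_l),\qquad \partial_lq_l=-\alpha_l-\frac12\alpha_lq_l\sigma_l.
\end{align}
It follows that
\begin{align} \label{eq:Gamma}
\Gamma_{lj}\coloneqq\frac{\partial_jv_l}{v_j-v_l}=\frac{\alpha_jq_j}{(q_l-q_j)^2}=\xi_j'(q_l),\qquad \partial_lv_l=-\frac{\sigma_l}{\lambda''(q_l)}.
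\end{align}

\subsubsection{A non-vanishing coefficient}

Fix $l$. On the space with coordinates $(u,k)$ define
\begin{align}
g_j\coloneqq\frac{\partial_j\omega_l}{v_j-\partial_k\omega_l},\qquad X_j\coloneqq\partial_j+g_j\partial_k,\qquad j=1,\dots,r.
\end{align}
By~\eqref{eq:omega} and~\eqref{eq:Gamma}, all $g_j$ are analytic at $k=0$, and
\begin{align} \label{eq:g}
g_l=\frac{q_l^2\sigma_l}{2c(1-c)}+O(k),\qquad g_j=\Gamma_{lj}k+O(k^2)\quad(j\neq l).
\end{align}
We have $[X_l,X_j]=C_{lj}\partial_k$, where $C_{lj}\coloneqq X_lg_j-X_jg_l$.

\begin{lemma} \label{lem:nonvanishing}
There is a point $u$ at which $C_{lj}|_{k=0}\neq0$ for all $l\neq j$.
\end{lemma}

\begin{proof}
By~\eqref{eq:g}, at $k=0$ we have $C_{lj}=(\Gamma_{lj}-\partial_j)g_l$. Substituting~\eqref{eq:sigma}--\eqref{eq:Gamma}, we get
\begin{align}
C_{lj}|_{k=0}=-\frac{\alpha_jq_l^2}{c(1-c)(q_l-q_j)^2}\,O_{lj},\qquad O_{lj}\coloneqq\frac{3q_j}{q_l-q_j}-\sum_{i\neq l}\frac{2q_l}{q_l-q_i}+2c.
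\end{align}

Suppose that $c$ is not an integer. The map $\Pi\mapsto(z\Pi'+(1-c)\Pi)/(n-c)=\prod_j(z-q_j)$ is then a linear bijection on the coefficients of monic polynomials of degree $r$. So the $q_j$ can be chosen generically. The rational function $O_{lj}$ is nonzero, since it has a pole along $q_l=q_j$.

Suppose that $c$ is an integer, and take $\Pi=z^r-1$. The ratios $q_i/q_l$, $i\neq l$, are then the $r$-th roots of unity $\zeta\neq1$. Each $1/(1-\zeta)$ has real part $1/2$. So $O_{lj}$ has real part $-3/2-(r-1)+2c$, which is not an integer and hence not zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Normalize $\Lambda_H=1$. If $l=m$, then $F-\Lambda_FH=0$ by Cor.~\ref{cor:chiral}, contrary to the assumption. So $l\neq m$. The same corollary gives $\Lambda_F\neq0$, and after rescaling $F$ we have a commuting pair.

By Lemmata~\ref{lem:five} and~\ref{lem:Kup}, its type is $S_a$ for some $a\in\{-2,1,4\}$, and both spins are odd unless $a=4$. Thus Prop.~\ref{prop:known}(1) provides Hamiltonians $H_m^{(a)}$ and $H_l^{(a)}$. They commute with $H_3^{(a)}$, so by Cor.~\ref{cor:chiral} they can be rescaled to form a commuting pair of type $S_a$. By Prop.~\ref{prop:unique} this pair is $(H,F)$. \qed

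\subsection{Proof of Theorem~\ref{thm:n}}

Let $F$ be a Hamiltonian of spin $m$ that commutes with $H_\beta$, and put $S=K_F$. We work near $(u,0)$, with $u$ as in Lemma~\ref{lem:nonvanishing}. Let $\eta_l=w_lk+O(k^2)$ be the eigenvalue of $M_S$ that corresponds to $\omega_l$. Evaluating~\eqref{eq:dispersion} on $\partial_j$ gives
\begin{align} \label{eq:Xeta}
X_j\eta_l=g_jw_j,\qquad j=1,\dots,r.
\end{align}
The terms linear in $k$ give $\partial_jw_l=\Gamma_{lj}(w_j-w_l)$ for all $l\neq j$.

Fix $l\neq j$ and apply $[X_l,X_j]$ to $\eta_l$. Using these relations we obtain
\begin{align}
C_{lj}\,(\partial_k\eta_l-w_l)=(w_j-w_l)\big(X_lg_j-g_j\Gamma_{jl}-g_l\Gamma_{lj}\big).
\end{align}
The last factor does not depend on $S$, and the same identity holds for $S=K$. Since $C_{lj}\neq0$, comparing the two identities gives
\begin{align}
\partial_k\eta_l-w_l=\mu_{lj}\,(\partial_k\omega_l-v_l),\qquad \mu_{lj}\coloneqq\frac{w_j-w_l}{v_j-v_l}.
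\end{align}

By~\eqref{eq:omega}, $\partial_k\omega_l-v_l$ is not identically zero, so $\mu_{lj}$ does not depend on $j$. It is also symmetric in $l$ and $j$, so it is a single function $\mu(u)$. Then $w_l-\mu v_l$ is a function $\mu_0(u)$ independent of $l$. Integrating in $k$ gives $\eta_l=\mu\omega_l+\mu_0k$ for every $l$, that is,
\begin{align}
M_S(u,k)=\mu(u)M_K(u,k)+\mu_0(u)\,k.
\end{align}

Both sides are polynomials in $k$, and the right side has degree at most $2$. The coefficient of $k^m$ on the left is $\Lambda_F$. So $\Lambda_F=0$ if $m\geq3$, and $\Lambda_F$ is a multiple of $\Lambda_{H_\beta}$ if $m=2$. By Lemma~\ref{lem:spectral}, $\Lambda_{H_\beta}$ is invertible. Cor.~\ref{cor:chiral} now shows that $F$ is a multiple of $H_\beta$. \qed

\begin{thebibliography}{BIKP93}

\bibitem[BIKP93]{BIKP} S.~Bellucci, E.~Ivanov, S.~Krivonos, and A.~Pichugin, \emph{$N=2$ super Boussinesq hierarchy: Lax pairs and conservation laws}, Phys. Lett. B 312 (1993), 463--470.

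\bibitem[BKS96]{BKS} L.~Bonora, S.~Krivonos, and A.~Sorin, \emph{Toward the construction of $N=2$ supersymmetric integrable hierarchies}, Nuclear Phys. B 477 (1996), 835--854.

\bibitem[DG97]{DG97} F.~Delduc and L.~Gallot, \emph{$N=2$ KP and KdV hierarchies in extended superspace}, Comm. Math. Phys. 190 (1997), 395--410.

\bibitem[DG99]{DG99} F.~Delduc and L.~Gallot, \emph{A note on the third family of $N=2$ supersymmetric KdV hierarchies}, J. Nonlinear Math. Phys. 6 (1999), arXiv:solv-int/9901011.

\bibitem[EH91]{EH} J.~Evans and T.~Hollowood, \emph{Supersymmetric Toda field theories}, Nuclear Phys. B 352 (1991), 723--768.

\bibitem[FR92]{FR} J.~M. Figueroa-O'Farrill and E.~Ramos, \emph{Classical $N=2$ $W$-superalgebras and supersymmetric Gel'fand--Dickey brackets}, Nuclear Phys. B 368 (1992), 361--376.

\bibitem[GT99]{GT} J.~Gibbons and S.~P. Tsarev, \emph{Conformal maps and reductions of the Benney equations}, Phys. Lett. A 258 (1999), 263--271.

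\bibitem[IK92]{IK} T.~Inami and H.~Kanno, \emph{Generalized $N=2$ super KdV hierarchies: Lie superalgebraic methods and scalar super Lax formalism}, Internat. J. Modern Phys. A 7, Suppl. 1A (1992), 419--447.

\bibitem[Kam24]{Kam} A.~M. Kamchatnov, \emph{Asymptotic integrability of nonlinear wave equations}, Chaos 34 (2024).

\bibitem[KS02]{KS} P.~H.~M. Kersten and A.~S. Sorin, \emph{Bi-Hamiltonian structure of the $N=2$ supersymmetric $\alpha=1$ KdV hierarchy}, Phys. Lett. A 300 (2002), arXiv:nlin/0201061.

\bibitem[LM88]{LM88} C.-A. Laberge and P.~Mathieu, \emph{$N=2$ superconformal algebra and integrable $O(2)$ fermionic extensions of the Korteweg--de Vries equation}, Phys. Lett. B 215 (1988), 718--722.

\bibitem[LM91]{LM91} P.~Labelle and P.~Mathieu, \emph{A new $N=2$ supersymmetric Korteweg--de Vries equation}, J. Math. Phys. 32 (1991), 923--927.

\bibitem[Mat00]{Mat} P.~Mathieu, \emph{Open problems for the superKdV equations}, arXiv:math-ph/0005007.

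\bibitem[MNW07]{MNW} A.~V. Mikhailov, V.~S. Novikov, and J.~P. Wang, \emph{Symbolic representation and classification of integrable systems}, arXiv:0712.1972.

\bibitem[OP91]{OP} W.~Oevel and Z.~Popowicz, \emph{The bi-Hamiltonian structure of fully supersymmetric Korteweg--de Vries systems}, Comm. Math. Phys. 139 (1991), 441--460.

\bibitem[Pop93]{Pop} Z.~Popowicz, \emph{The Lax formulation of the ``new'' $N=2$ SUSY KdV equation}, Phys. Lett. A 174 (1993), 411--415.

\bibitem[SW98]{SW} J.~A. Sanders and J.~P. Wang, \emph{On the integrability of homogeneous scalar evolution equations}, J. Differential Equations 147 (1998), 410--434.

\bibitem[TW17]{TW} K.~Tian and J.~P. Wang, \emph{Symbolic representation and classification of $N=1$ supersymmetric evolutionary equations}, Stud. Appl. Math. 138 (2017), arXiv:1607.03947.

\bibitem[Tsa91]{Tsa} S.~P. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Math. USSR-Izv. 37 (1991), 397--419.

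\bibitem[Yun93]{Yun} C.~M. Yung, \emph{The $N=2$ supersymmetric Boussinesq hierarchies}, Phys. Lett. B 309 (1993), 75--84.

\bibitem[YW93]{YW} C.~M. Yung and R.~C. Warner, \emph{The $N=2$ super $W_4$ algebra and its associated generalized KdV hierarchies}, J. Math. Phys. 34 (1993), arXiv:hep-th/9301077.

\end{thebibliography}

\end{document}
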